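\documentclass[reqno,11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\r{\mathbb{R}}
\def\rn{\mathbb{R}^n}
\def\hn{\mathbb{R}^n_+}
\def\chn{\overline{\mathbb{R}^n_+}}
\def\eps{\varepsilon}
\def\vp{\varphi}
\def\rh{\rightharpoonup}
\def\cC{\mathcal{C}}
\def\cZ{\mathcal{Z}}
\def\one{\mathbf{1}}
\def\dist{\mathrm{dist}}

\begin{document}

\title{Yamabe solutions with any number of nodal domains on every spherical cap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Yamabe problem on a spherical cap is equivalent to a problem in the half-space with a critical nonlinearity in the interior and another one on the boundary. Clapp, Pellacci and Pistoia found infinitely many sign-changing solutions when the cap lies in a hemisphere and $n=5$ or $n\geq7$.

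We remove both restrictions and prescribe the number of nodal domains. For every $n\geq3$, every cap and every $\ell\geq2$, there are infinitely many conformally inequivalent solutions with exactly $\ell$ nodal domains. The same holds for zero and negative scalar curvature whenever the problem has a nontrivial solution at all.

The proof is a finite-dimensional reduction in the energy space, followed by a blow-up analysis of the nodal set.
\end{abstract}

\maketitle

\section{Introduction}

We consider the doubly critical problem
\begin{equation}\label{problem}
\begin{cases}
-\Delta u=a|u|^{p-2}u&\text{in }\hn,\\
\frac{\partial u}{\partial x_n}=-b|u|^{q-2}u&\text{on }\partial\hn,
\end{cases}
\qquad p:=\frac{2n}{n-2},\quad q:=\frac{2(n-1)}{n-2},
\end{equation}
where $n\geq3$, $\hn:=\{x\in\rn:x_n>0\}$ and $a,b\in\r$. By a solution we mean a critical point in $D^{1,2}(\hn)$ of the energy
$$J(u):=\frac12\int_{\hn}|\nabla u|^2-\frac ap\int_{\hn}|u|^p-\frac bq\int_{\partial\hn}|u|^q.$$
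The \emph{nodal domains} of a solution $u$ are the connected components of $\{x\in\chn:u(x)\neq0\}$. We call $u$ \emph{equivalent} to the solutions $\pm|\det D\Psi|^{1/p}\,u\circ\Psi$, where $\Psi$ is a conformal diffeomorphism of $\hn$. Equivalent solutions have the same energy.

For $a=n(n-2)$, stereographic projection turns \eqref{problem} into the Yamabe problem on a spherical cap. The cap lies in a hemisphere if $b\geq0$ and contains one if $b<0$. It is the model space in the work of Han and Li \cite{hl} on conformal metrics with constant scalar curvature and constant boundary mean curvature. The positive solutions of \eqref{problem} were classified by Li and Zhu \cite{lz} and by Chipot, Shafrir and Fila \cite{csf}.

Sign-changing solutions on caps were obtained by Clapp, Pellacci and Pistoia \cite{cpp}. For $n=5$ or $n\geq7$ they proved that there are at least $k$ of them if $b\geq-\beta_k$, for certain numbers $\beta_k>0$, and hence infinitely many if $b\geq0$. They left open the case of a general $b<0$. Their later paper \cite{cpp2} allows $b<0$, but it requires a nonumbilic boundary point and so excludes caps.

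More is known when one of the nonlinearities is absent. For $b=0$, one can restrict to $\hn$ any solution of the Yamabe equation in $\rn$ that is even in $x_n$, such as those of Ding \cite{ding} and of del Pino, Musso, Pacard and Pistoia \cite{dmpp}. Entire solutions with a prescribed number of nodal domains were found in \cite{fp,css}. For $a=0$ and $n\geq4$, Almaraz and Wang \cite{aw} obtained infinitely many sign-changing solutions. See also \cite{frac} for polygonal solutions of the fractional Yamabe equation, which for the order $\frac12$ corresponds to $a=0$.

Our main result holds for all caps in all dimensions.

\begin{theorem}\label{thm:cap}
Let $n\geq3$, $a=n(n-2)$ and $b\in\r$. For every $\ell\geq2$, problem \eqref{problem} has infinitely many pairwise inequivalent sign-changing solutions with exactly $\ell$ nodal domains.
\end{theorem}

It is a special case of the following dichotomy, which settles the question for every pair $(a,b)$.

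\begin{theorem}\label{thm:main}
Let $n\geq3$, and consider the condition
\begin{equation}\label{eq:range}
a>0,\qquad\text{or}\qquad a\leq0\ \text{ and }\ b>\sqrt{\tfrac{n-2}{n}|a|}.
\end{equation}
\begin{itemize}
\item[$(i)$] If \eqref{eq:range} fails, then $u=0$ is the only solution of \eqref{problem}.
\item[$(ii)$] If \eqref{eq:range} holds, then \eqref{problem} has a positive solution $U$ with $J(U)>0$. Moreover, for every $\ell\geq2$ and every sufficiently large integer $k$, it has a solution $u_k$ with exactly $\ell$ nodal domains, one positive and $\ell-1$ negative, and
$$J(u_k)=\big((\ell-1)k+1\big)J(U)+o(1)\qquad\text{as }k\to\infty.$$
\end{itemize}
\end{theorem}

Condition \eqref{eq:range} is the one under which positive solutions exist \cite{csf}. The lower bound for $k$ that our proof gives depends on $n,a,b$ and $\ell$.

We build $u_k$ from one positive bubble and $\ell-1$ rings of $k$ negative bubbles, centered on concentric circles in $\partial\hn$. For the equation in $\rn$, the configuration with one ring is due to del Pino, Musso, Pacard and Pistoia \cite{dmpp}. Medina and Musso \cite{mm} constructed solutions with two nearby rings and outlined the extension to any number of rings. The use of the number of bubbles as a parameter goes back to Wei and Yan \cite{wy}.

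We carry out the reduction in the energy space, where the two nonlinearities can be handled together, whatever their signs. The rings are located by maximizing the reduced energy. This needs only its leading term, and it shows that the rings interact negligibly with each other. As a result, different rings lie in different nodal domains. To see that each ring lies in a single nodal domain, we blow up the solution at the scale of the gaps between its bubbles.

We also remove the restriction on $b$ from the variational result of \cite{cpp}. Let $G$ be a closed subgroup of $O(n-1)$, acting on the first $n-1$ coordinates, and let $\phi:G\to\{1,-1\}$ be a continuous homomorphism. A function $u$ is \emph{$\phi$-equivariant} if $u(gx)=\phi(g)u(x)$ for all $g\in G$.

\begin{theorem}\label{thm:equivariant}
Let $a=n(n-2)$. Assume that every $G$-orbit in $\r^{n-1}\smallsetminus\{0\}$ is infinite and that $Gy\neq(\ker\phi)y$ for some $y\in\r^{n-1}$. Then, for every $b\in\r$, problem \eqref{problem} has a solution of least energy among the nontrivial $\phi$-equivariant ones.
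\end{theorem}

Section \ref{sec:setting} contains the facts we need about the bubble and the proof of Theorem \ref{thm:main}$(i)$. The approximate solutions are studied in Section \ref{sec:approx} and corrected to true solutions in Section \ref{sec:reduction}. Their nodal domains are counted in Section \ref{sec:nodal}. Theorem \ref{thm:equivariant}, which is independent of the rest, is proved in Section \ref{sec:equivariant}.

\section{The variational setting}\label{sec:setting}

Let $H:=D^{1,2}(\hn)$, with $\langle u,v\rangle:=\int_{\hn}\nabla u\cdot\nabla v$ and the associated norm $\|\cdot\|$. To treat both nonlinearities at once, we let $(X,D,r,c_X)$ stand for either
$$(\hn,\,n,\,p,\,a)\qquad\text{or}\qquad(\partial\hn,\,n-1,\,q,\,b),$$
and we write $\sum_X$ for the sum over the two choices. Set $\sigma:=D-n+2\in\{2,1\}$ and $r':=\frac r{r-1}$. Then $r=\frac{2D}{n-2}$, $r-2=\frac{2\sigma}{n-2}$, and $H$ embeds in $L^r(X)$. The functional $J$ is of class $C^2$. We write $B_\rho^+(x):=B_\rho(x)\cap\hn$.

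Solutions are of class $C^2$ up to the boundary \cite{ch}. We use the standard small-energy estimate given by the Brezis--Kato iteration and linear elliptic theory: there is $\eta_0>0$ such that, for every solution $u$, $x\in\chn$ and $\rho>0$,
\begin{equation}\label{eq:reg}
\sum_X\int_{X\cap B_{2\rho}(x)}|u|^r\leq\eta_0\quad\Longrightarrow\quad\sup_{B^+_\rho(x)}\big(|u|+\rho|\nabla u|\big)\leq C\Big(\fint_{B^+_{2\rho}(x)}u^2\Big)^{1/2}.
\end{equation}
In particular, solutions that converge locally in $L^r(X)$ for both $X$ converge locally uniformly.

\begin{proof}[Proof of Theorem \ref{thm:main}$(i)$]
Let $u$ be a solution. We have $a\leq0$. If also $b\leq0$, then $J'(u)u=0$ gives $u=0$. Otherwise $b^2+\frac{2a}p\leq0$. The vector field $\partial_nu\,\nabla u-(\frac12|\nabla u|^2-\frac ap|u|^p)e_n$ is integrable and divergence free. Let $\chi\geq0$ be a cut-off function equal to $1$ near the origin. Testing with $\chi(\cdot/R)$, and using $(\partial_nu)^2=b^2|u|^p$ on $\partial\hn$, we get
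$$\int_{\partial\hn}\chi\Big(\frac xR\Big)\Big(|\nabla'u|^2-\Big(b^2+\frac{2a}p\Big)|u|^p\Big)=O(R^{-1}),$$
where $\nabla'$ is the tangential gradient. Hence the trace of $u$ is constant, and therefore zero. Then $\|u\|^2=a\int_{\hn}|u|^p\leq0$.
\end{proof}

From here to the end of Section \ref{sec:nodal} we assume \eqref{eq:range}. Then $\frac a{n(n-2)}+\frac{b^2}{(n-2)^2}>0$, and multiplying the unknown by a positive constant makes this quantity equal to $1$. So we may assume that
$$a=n(n-2)(1-\gamma^2),\qquad b=(n-2)\gamma,\qquad\gamma>-1.$$
The \emph{bubble}
$$U(x):=(1+|x|^2+2\gamma x_n)^{-\frac{n-2}2}$$
solves \eqref{problem} and is comparable to $(1+|x|)^{2-n}$ on $\chn$. The identity $J'(U)U=0$ and the divergence theorem give, respectively,
\begin{gather*}
J(U)=\frac1{2(n-1)}\int_{\hn}\Big(|\nabla U|^2+\frac{n-2}naU^p\Big)=\frac{(n-2)^2}{2(n-1)}\int_{\hn}U^q>0,\\
A:=\sum_Xc_X\int_XU^{r-1}=\frac{n-2}2|\mathbb S^{n-1}|>0.
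\end{gather*}
We have $J''(U)[f,g]=\langle f,g\rangle-Q(f,g)$, where $Q(f,g):=\sum_X(r-1)c_X\int_XU^{r-2}fg$. The form $Q$ is continuous for the norm
$$|f|_*:=\Big(\sum_X\int_XU^{r-2}f^2\Big)^{1/2}.$$
Since $U^{r-2}\in L^{r/(r-2)}(X)$, weak convergence in $H$ implies convergence in $|\cdot|_*$.

The next lemma is known for $a>0$; see \cite{hl}. We include a proof valid for all $\gamma>-1$.

\begin{lemma}\label{lem:kernel}
The kernel of $J''(U)$ is spanned by $Z^0:=\frac{n-2}2U+x\cdot\nabla U$ and $Z^l:=\partial_lU$, $1\leq l\leq n-1$.
\end{lemma}

\begin{proof}
These $n$ functions are independent and lie in the kernel, so it suffices to bound its dimension. Map $\hn$ conformally onto the unit ball, with radial variable $s=|x-e_n|/|x+e_n|$. Then $U$ becomes a multiple of $(1+\kappa s^2)^{-(n-2)/2}$, where $\kappa:=\frac{1-\gamma}{1+\gamma}>-1$. The linearized problem becomes
$$-\Delta\psi=\frac{n(n+2)\kappa}{(1+\kappa s^2)^2}\psi\quad\text{for }s<1,\qquad\partial_s\psi=\Big(1-\frac{n\kappa}{1+\kappa}\Big)\psi\quad\text{for }s=1.$$
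Expand $\psi$ in spherical harmonics. In each degree $d$, the regular solutions of the radial equation are the multiples of a function $f_d$ that behaves like $s^d$ near $0$. Explicitly,
$$f_0=(1-\kappa s^2)(1+\kappa s^2)^{-n/2},\qquad f_1=s(1+\kappa s^2)^{-n/2}.$$
The function $f_1$ satisfies the boundary condition. The function $f_0$ does not, because
$$f_0'(1)-\Big(1-\frac{n\kappa}{1+\kappa}\Big)f_0(1)=-(1+\kappa)^{1-n/2}.$$
For $d\geq2$ we have
$$\big(s^{n-1}(f_d'f_1-f_df_1')\big)'=\big(d(d+n-2)-(n-1)\big)s^{n-3}f_df_1.$$
Hence $f_d/f_1$ is positive and has positive derivative on $(0,1]$, so $f_d$ violates the boundary condition. Only the degree $1$ remains, and it contributes dimension $n$.
\end{proof}

\section{The approximate solutions}\label{sec:approx}

Fix $m:=\ell-1\geq1$. Write $\rn\equiv\mathbb C\times\r^{n-3}\times\r$, and let $R_j$ be the rotation by $2\pi j/k$ in the first factor. Let $H_k$ be the space of functions in $H$ that are invariant under the $R_j$, under $x_2\mapsto-x_2$ and under $O(n-3)$. Set
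$$d_j:=|1-e^{2\pi\mathrm ij/k}|,\qquad\eps:=\Big(\sum_{j=1}^{k-1}d_j^{2-n}\Big)^{-1},\qquad\delta:=k\eps,\qquad\Theta(h):=\eps\sum_{j=0}^{k-1}(h+d_j)^{2-n}.$$
We write $\asymp$ for comparability up to constants. As $d_j\asymp|j|/k$ for $|j|\leq k/2$,
$$\delta\asymp\frac1{\log k}\quad\text{if }n=3,\qquad\delta\asymp k^{3-n}\quad\text{if }n\geq4.$$
The function $\Theta$ is decreasing and satisfies
\begin{equation}\label{eq:theta}
\Theta(1/k)\asymp1,\qquad\Theta(h)\leq\delta h^{2-n},\qquad\Theta(h/L)\leq L^{n-2}\Theta(h)\quad\text{for }L\geq1.
\end{equation}
If $|(x_1,x_2)|\geq\frac12$ and $R_{j_0}x$ is a vertex nearest to $y\in\rn$, then $|y-R_jx|\geq\frac14d_{j-j_0}$. Therefore
\begin{equation}\label{eq:sum}
\eps\sum_{j=0}^{k-1}(h+|y-R_jx|)^{2-n}\leq C\Theta(h)\qquad\text{for all }y\in\rn,\ h>0.
\end{equation}

Let $\lambda_*:=2^{-(n-2)/2}$. Our parameters range over the compact set
$$\Lambda_k:=\Big\{(\lambda,t)\in[\tfrac12\lambda_*,2\lambda_*]^m\times[\tfrac12,2]^m:t_{i+1}-t_i\geq\tfrac1k\ \text{ for }1\leq i<m\Big\}.$$
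Throughout, $k$ is large, and all constants and $o(\cdot)$ terms are uniform on $\Lambda_k$. For $\alpha=(i,j)$ in $I:=\{1,\ldots,m\}\times\{0,\ldots,k-1\}$ and $f\in H$, define
$$\mu_i:=(\lambda_i\eps)^{\frac2{n-2}},\qquad\xi_\alpha:=R_j(t_ie_1),\qquad f_\alpha(x):=\mu_i^{-\frac{n-2}2}f\Big(\frac{R_j^{-1}x-t_ie_1}{\mu_i}\Big).$$
Note that $\mu_i\leq Ck^{-2}$ and $U_\alpha\leq C\eps|x-\xi_\alpha|^{2-n}$. The centers $\xi_{ij}$ lie on a circle $\cC_i\subset\partial\hn$ of radius $t_i$, and the balls $B_\alpha:=B_{1/(2k)}(\xi_\alpha)$ are pairwise disjoint. The approximate solution is
$$W:=U-\sum_{\alpha\in I}U_\alpha\in H_k.$$
We measure the tails of the small bubbles by
$$T:=\sum_{\alpha\in I}U_\alpha\one_{\{x\notin B_\alpha\}},\qquad g_X:=\sum_{\alpha\in I}U_\alpha^{r-2}\one_{\{|x-\xi_\alpha|\geq1/(4k)\}}.$$

\begin{lemma}\label{lem:tails}
\begin{itemize}
\item[$(a)$] $T\leq CU$. The integral $\int_XU^{r-s}T^s$ is $O(\delta^s)$ if $1<s<r/2$, and it is $o(\delta)$ for every $s>1$.
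\item[$(b)$] If $0\leq s<r-1$, then $\int_{X\cap B_\alpha}U_\alpha^s\leq C\eps k^{-\vartheta}$ for some $\vartheta=\vartheta(s)>0$.
\item[$(c)$] $g_X\to0$ in $L^{r/(r-2)}(X)$.
\item[$(d)$] If $x\in\chn$, $|(x_1,x_2)|\geq\frac12$ and $0<\kappa\leq1$, then
$$\Big|\fint_{B^+_{\kappa/k}(x)}\psi\Big|\leq C_\kappa\delta^{-1/2}\|\psi\|\qquad\text{for all }\psi\in H_k.$$
\end{itemize}
\end{lemma}

\begin{proof}
$(a)$: By \eqref{eq:sum}, $T\leq C\Theta(1/k)\leq C$. Also $T\leq C\delta|x|^{2-n}$ for $|x|\geq3$. So $T\leq CU$. For $s<r/2$ the integrals $\int_XU^{r-s}|x-\xi_\alpha|^{(2-n)s}$ are uniformly bounded, and Minkowski's inequality gives the bound $C\delta^s$. The last claim follows because $T/U$ is bounded.

$(b)$: We have $\int_XU_\alpha^{r-1}\leq C\eps$ and $|X\cap B_\alpha|\leq Ck^{1-n}\leq C\eps k^{-1/2}$. Apply H\"older's inequality.

$(c)$: Since $U_\alpha^{r-2}\leq C(k|x-\xi_\alpha|)^{-2\sigma}$ and $2\sigma\geq2$,
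$$g_X\leq C\sum_{\alpha\in I}(1+k|x-\xi_\alpha|)^{-2\sigma}\leq C\sum_{i=1}^m\min\big\{1,\ k^{-1}\dist(x,\cC_i)^{-2\sigma}\big\}.$$
As $\frac r{r-2}=\frac D\sigma$, the claim follows by dominated convergence.

$(d)$: Let $\nu$ be the average over $j$ of the normalized Lebesgue measures on $R_jB^+_{\kappa/k}(x)$. The mean in question equals $\int\psi\,d\nu$. By \eqref{eq:sum}, the Newtonian potential of $\nu$ is at most
$$C_\kappa k^{-1}\sum_j(k^{-1}+|y-R_jx|)^{2-n}\leq C_\kappa\delta^{-1}.$$
Hence this potential has Dirichlet integral at most $C_\kappa\delta^{-1}$. Pair it with the even extension of $\psi$ to $\rn$ and use the Cauchy--Schwarz inequality.
\end{proof}

\begin{lemma}\label{lem:energy}
We have $\|J'(W)\|^2=o(\delta)$, and $\|J'(W)\|\leq C\delta$ if $n=3$. Moreover,
\begin{equation}\label{eq:expansion}
J(W)=(mk+1)J(U)+A\delta\Big(\sum_{i=1}^mF(\lambda_i,t_i)-\sum_{i<i'}\lambda_i\lambda_{i'}\Theta_{ii'}+o(1)\Big),
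\end{equation}
where
$$F(\lambda,t):=\frac{\lambda}{(1+t^2)^{(n-2)/2}}-\frac{\lambda^2}{2t^{n-2}},\qquad\Theta_{ii'}:=\eps\sum_{j=0}^{k-1}|\xi_{i0}-\xi_{i'j}|^{2-n}\asymp\Theta(|t_i-t_{i'}|).$$
\end{lemma}

\begin{proof}
Since $U$ and the $U_\alpha$ are solutions, $\|J'(W)\|\leq C\sum_X\|E\|_{L^{r'}(X)}$, where
$$E:=|W|^{r-2}W-U^{r-1}+\sum_{\alpha\in I}U_\alpha^{r-1}.$$
Outside the balls $B_\alpha$ we have $W=U-T$, so $|E|\leq CU^{r-2}T$. On $B_\alpha$ we have $W=-U_\alpha+(U-T)$ with $U-T$ bounded, so $|E|\leq C(U_\alpha^{r-2}+1)$. As $(r-2)r'<r-1$, Lemma \ref{lem:tails} gives
$$\int_X|E|^{r'}\leq C\int_XU^{r-r'}T^{r'}+C\delta k^{-\vartheta}=o(\delta).$$
Since $r'<2$, it follows that $\|J'(W)\|^2=o(\delta)$. If $n=3$, then $r'<r/2$ and $\delta\asymp1/\log k$, so the right-hand side is $O(\delta^{r'})$.

Now set $I_0:=I\cup\{0\}$, $U_0:=U$, $\tau_0:=1$ and $\tau_\alpha:=-1$ for $\alpha\in I$. Summing over indices in $I_0$, define
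$$\mathcal R:=|W|^r-\sum_\alpha U_\alpha^r-r\sum_{\alpha\neq\beta}\tau_\alpha\tau_\beta U_\alpha^{r-1}U_\beta.$$
Since $\langle U_\alpha,U_\beta\rangle=\sum_Xc_X\int_XU_\alpha^{r-1}U_\beta$,
\begin{equation}\label{eq:split}
J(W)=(mk+1)J(U)-\frac12\sum_{\alpha\neq\beta}\tau_\alpha\tau_\beta\langle U_\alpha,U_\beta\rangle-\sum_X\frac{c_X}r\int_X\mathcal R.
\end{equation}
Taylor's formula gives $|\mathcal R|\leq C(U^{r-2}T^2+UT^{r-1})$ outside the balls, and $|\mathcal R|\leq C(U_\alpha^{r-2}+U_\alpha+1)$ on $B_\alpha$. So $\int_X|\mathcal R|=o(\delta)$ by Lemma \ref{lem:tails}.

Let $\alpha=(i,j)\in I$. Rescaling around $\xi_\alpha$ and using dominated convergence, we get
$$\langle U_\alpha,U\rangle=A\lambda_i\eps\big(U(\xi_\alpha)+o(1)\big).$$
Let $\beta=(i',j')\in I$ be another index, and let $d:=|\xi_\alpha-\xi_\beta|\geq1/k$. We claim that
\begin{equation}\label{eq:interaction}
\int_XU_\alpha^{r-1}U_\beta=\lambda_i\lambda_{i'}\eps^2d^{2-n}\Big(\int_XU^{r-1}+o(1)\Big).
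\end{equation}
Indeed, the ball $B_{d/2}(\xi_\beta)$ contributes at most $C\eps^rd^{-D}\leq C\eps^2d^{2-n}(\mu_i/d)^\sigma$, and $\mu_i/d\leq C/k$. Outside this ball $U_\beta\leq C\eps d^{2-n}$. For bounded $y$ we have $U_\beta(\xi_\alpha+\mu_iy)=\lambda_{i'}\eps d^{2-n}(1+o(1))$. So \eqref{eq:interaction} also follows by dominated convergence.

Finally, $|\xi_{i0}-\xi_{i'j}|^2=(t_i-t_{i'})^2+t_it_{i'}d_j^2$. This gives
$$\eps\sum_{j\neq0}|\xi_{i0}-\xi_{ij}|^{2-n}=t_i^{2-n}\qquad\text{and}\qquad\Theta_{ii'}\asymp\Theta(|t_i-t_{i'}|)\leq C.$$
Substituting in \eqref{eq:split} yields \eqref{eq:expansion}.
\end{proof}

\section{An auxiliary problem}\label{sec:reduction}

We first solve \eqref{problem} modulo a space of dimension $2m+1$. We identify derivatives of $J$ with vectors and operators in $H_k$.

Let $H^{(0)}$ be the space of $O(2)\times O(n-3)$-invariant functions in $H$. For $1\leq i\leq m$, let $H^{(i)}$ be the space of $O(n-3)$-invariant functions in $H$ that are even in $x_2$. By Lemma \ref{lem:kernel}, the part of $\ker J''(U)$ lying in $H^{(i)}$ has the basis
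$$\mathcal K_0:=\{Z^0\},\qquad\mathcal K_i:=\{Z^0,Z^1\}\quad\text{for }i\geq1.$$
For $\psi\in H_k$ and $f\in H^{(i)}$, set $\psi^{(0)}:=\psi$ and $S_0f:=f$, and for $i\geq1$ set
$$\psi^{(i)}(y):=\sqrt k\,\mu_i^{\frac{n-2}2}\psi(t_ie_1+\mu_iy),\qquad S_if:=\frac1{\sqrt k}\sum_{j=0}^{k-1}f_{ij}\in H_k.$$
By symmetry,
\begin{equation}\label{eq:adjoint}
\langle\psi,S_if\rangle=\langle\psi^{(i)},f\rangle,\qquad\text{and}\qquad|\psi^{(i)}|_*^2=\sum_X\sum_j\int_XU_{ij}^{r-2}\psi^2\quad\text{for }i\geq1.
\end{equation}
For $i\geq1$ the norm of $\psi^{(i)}$ is $\sqrt k\|\psi\|$. Nevertheless, the following compactness property holds.

\begin{lemma}\label{lem:compact}
Let $\psi_k\in H_k$ be bounded, and choose any parameters in $\Lambda_k$. Along a subsequence, there are $\psi^i\in H^{(i)}$, $0\leq i\leq m$, such that
$$|\psi_k^{(i)}-\psi^i|_*\to0\qquad\text{and}\qquad\nabla\psi_k^{(i)}\rh\nabla\psi^i\ \text{ in }L^2_{loc}(\chn).$$
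In particular, $|\psi^{(i)}|_*\leq C\|\psi\|$ for all $\psi\in H_k$.
\end{lemma}

\begin{proof}
For $i=0$ take a weak limit. It is $O(2)$-invariant because the rotations $R_j$ become dense as $k\to\infty$.

Let $i\geq1$ and $L:=(2k\mu_i)^{-1}\to\infty$. Since the balls $B_{ij}$ are disjoint, $\int_{B_L^+(0)}|\nabla\psi_k^{(i)}|^2\leq\|\psi_k\|^2$. Let $M_k$ be the mean of $\psi_k^{(i)}$ on $B_L^+(0)$. Let $\chi$ be a radial cut-off function supported in $B_L(0)$, equal to $1$ on $B_{L/2}(0)$, with $0\leq\chi\leq1$ and $|\nabla\chi|\leq C/L$. Write
$$\psi_k^{(i)}=\chi(\psi_k^{(i)}-M_k)+\chi M_k+(1-\chi)\psi_k^{(i)}.$$
By Poincar\'e's inequality, the first term is bounded in $H^{(i)}$. Let $\psi^i$ be its weak limit along a subsequence. By Lemma \ref{lem:tails}$(b)$--$(d)$,
\begin{align*}
|\chi M_k|_*^2&\leq k\Big(\fint_{B_{i0}\cap\hn}\psi_k\Big)^2\sum_X\int_{X\cap B_{i0}}U_{i0}^{r-2}\leq Ck\delta^{-1}o(\eps)=o(1),\\
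|(1-\chi)\psi_k^{(i)}|_*^2&\leq\sum_X\int_Xg_X\psi_k^2=o(1).
\end{align*}
Both convergence statements follow.
\end{proof}

\begin{lemma}\label{lem:hessian}
For $\psi,\zeta\in H_k$,
\begin{gather}
\sum_X\int_X|W|^{r-2}\psi^2\leq C\sum_{i=0}^m|\psi^{(i)}|_*^2+o(1)\|\psi\|^2\leq C\|\psi\|^2,\label{eq:hardy}\\
J''(W)[\psi,\zeta]=\langle\psi,\zeta\rangle-\sum_{i=0}^mQ(\psi^{(i)},\zeta^{(i)})+o(1)\|\psi\|\|\zeta\|.\label{eq:hessian}
\end{gather}
Moreover, the norm of $J''(W+\vp)-J''(W)$ on $H_k$ tends to $0$ as $\|\vp\|\to0$, uniformly in $k$.
\end{lemma}

\begin{proof}
For each $\eta>0$ there is $C_\eta$ such that
\begin{equation}\label{eq:elementary}
\big||v+w|^{r-2}-|v|^{r-2}\big|\leq\eta|v|^{r-2}+C_\eta|w|^{r-2}\qquad\text{for all }v,w\in\r.
\end{equation}
Take $v=-U_\alpha$ on $B_\alpha$, and $v=U$ outside the balls. This gives
$$\Big||W|^{r-2}-\sum_{\alpha\in I_0}U_\alpha^{r-2}\Big|\leq\eta\sum_{\alpha\in I_0}U_\alpha^{r-2}+C_\eta'\Big(g_X+T^{r-2}+\sum_{\alpha\in I}\one_{B_\alpha}\Big).$$
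The last parenthesis tends to $0$ in $L^{r/(r-2)}(X)$ by Lemma \ref{lem:tails}. As $\eta$ is arbitrary, \eqref{eq:hardy} and \eqref{eq:hessian} follow from H\"older's inequality, \eqref{eq:adjoint} and Lemma \ref{lem:compact}. Finally, \eqref{eq:elementary} and \eqref{eq:hardy} bound the norm of $J''(W+\vp)-J''(W)$ by $C\eta+CC_\eta\sum_X\|\vp\|^{r-2}$.
\end{proof}

Let $Y_1,\ldots,Y_{2m+1}$ be the functions $S_iZ$ with $0\leq i\leq m$ and $Z\in\mathcal K_i$. Let $N$ be their span, and let $P$ be the orthogonal projection of $H_k$ onto $N^\perp$.

\begin{lemma}\label{lem:invertible}
The Gram matrix $(\langle Y_\nu,Y_{\nu'}\rangle)$ converges to an invertible matrix. There is $c>0$ such that $\|PJ''(W)\psi\|\geq c\|\psi\|$ for all $\psi\in N^\perp$ and all large $k$.
\end{lemma}

\begin{proof}
Let $f\in\mathcal K_i$ or $f\in H^{(i)}\cap C_c^\infty(\chn)$. In both cases $|f|\leq CU$. We first observe that $S_if$ is bounded in $H$. This is clear for $i=0$. For $i\geq1$ and compactly supported $f$, the $f_{ij}$ have disjoint supports. For $i\geq1$ and $f\in\mathcal K_i$, \eqref{eq:interaction} gives
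$$\sum_{j\neq0}|\langle f_{i0},f_{ij}\rangle|\leq C\sum_{j\neq0}\sum_X\int_XU_{i0}^{r-1}U_{ij}\leq C\eps.$$

Next, we claim that
\begin{equation}\label{eq:orth}
|(S_if)^{(i)}-f|_*\to0,\qquad|(S_if)^{(i')}|_*\to0\quad\text{for }i'\neq i.
\end{equation}
By Lemma \ref{lem:compact}, it suffices to identify the limits in $L^1_{loc}$. If $i,i'\geq1$, the errors on compact sets are at most $C\eps\sup T$. If $i=0$ and $i'\geq1$, they are $O(\sqrt k\eps)$. If $i\geq1$ and $i'=0$, they are $O(\delta/\sqrt k)$ in $L^1_{loc}$. This proves \eqref{eq:orth}.

For $Z\in\mathcal K_i$ we have
\begin{equation}\label{eq:QZ}
\langle\psi,S_iZ\rangle=Q(\psi^{(i)},Z)\qquad\text{for all }\psi\in H_k.
\end{equation}
By \eqref{eq:orth} and \eqref{eq:QZ}, the Gram matrix converges to the block diagonal matrix formed by the Gram matrices of the $\mathcal K_i$.

Suppose that the second claim fails. Then, along a sequence $k\to\infty$ and for some parameters in $\Lambda_k$, there are $\psi_k\in N^\perp$ with $\|\psi_k\|=1$ and $PJ''(W)\psi_k\to0$. Let $\psi^i$ be given by Lemma \ref{lem:compact}. For $f$ as above, \eqref{eq:adjoint}, \eqref{eq:hessian} and \eqref{eq:orth} give
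\begin{equation}\label{eq:test}
J''(W)[\psi_k,S_if]=J''(U)[\psi_k^{(i)},f]+o(1).
\end{equation}
Taking $f\in\mathcal K_i$ shows that the component of $J''(W)\psi_k$ in $N$ tends to $0$. Hence $J''(W)\psi_k\to0$.

Taking $f$ with compact support in \eqref{eq:test}, we get $J''(U)[\psi^i,f]=0$. By density and symmetry, $\psi^i\in\ker J''(U)$, so $\psi^i$ lies in the span of $\mathcal K_i$. On the other hand, \eqref{eq:QZ} and $\psi_k\in N^\perp$ give $\langle\psi^i,Z\rangle=Q(\psi^i,Z)=0$ for $Z\in\mathcal K_i$. So $\psi^i=0$ for every $i$. Then \eqref{eq:hessian} yields $1=J''(W)[\psi_k,\psi_k]+o(1)=o(1)$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:solutions}
For every large $k$ there are $(\lambda,t)\in\Lambda_k$ and $\vp_k\in H_k$ such that $u_k:=W+\vp_k$ solves \eqref{problem} and the following hold as $k\to\infty$.
\begin{itemize}
\item[$(a)$] $\|\vp_k\|^2=o(\delta)$, and $\|\vp_k\|\leq C\delta$ if $n=3$.
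\item[$(b)$] $\lambda_i\to\lambda_*$, $t_i\to1$, $\Theta(t_{i+1}-t_i)\to0$ and $k(t_{i+1}-t_i)\to\infty$.
\item[$(c)$] $J(u_k)=(mk+1)J(U)+O(\delta)$.
\end{itemize}
\end{proposition}

\begin{proof}
By Lemma \ref{lem:invertible}, the self-adjoint operator $\mathcal L:=PJ''(W)|_{N^\perp}$ has a uniformly bounded inverse. By Lemmas \ref{lem:energy} and \ref{lem:hessian}, the map
$$\vp\mapsto-\mathcal L^{-1}P\big(J'(W+\vp)-J''(W)\vp\big)$$
is a $\frac12$-contraction of a small ball in $N^\perp$, whose radius does not depend on $k$. So this ball contains a unique $\vp$ such that
\begin{equation}\label{eq:aux}
J'(W+\vp)=\sum_\nu c_\nu Y_\nu\qquad\text{for some }c_\nu\in\r,
\end{equation}
and $\|\vp\|\leq C\|J'(W)\|$. This gives $(a)$. By the implicit function theorem, $\vp$ is a $C^1$ function of the parameters. Since $J''$ is uniformly bounded on $H_k$ near $W$,
$$\Phi(\lambda,t):=J(W+\vp)=J(W)+o(\delta).$$
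Thus $\Phi$ also satisfies \eqref{eq:expansion}.

Choose $(\lambda,t)$ to maximize $\Phi$ on $\Lambda_k$. For $s>0$ we have $\max F(\cdot,s)=\frac12\big(\frac s{1+s^2}\big)^{n-2}$, so the only maximum point of $F$ is $(\lambda_*,1)$. Compare with the parameters $(\lambda_*,1+ih)$, $1\leq i\leq m$, where $h>0$ is small and fixed. For these, $\Theta_{ii'}\to0$ by \eqref{eq:theta}. Letting $k\to\infty$ and then $h\to0$, we find that the maximizer satisfies
$$\sum_iF(\lambda_i,t_i)-\sum_{i<i'}\lambda_i\lambda_{i'}\Theta_{ii'}\geq mF(\lambda_*,1)-o(1).$$
Hence $(\lambda_i,t_i)\to(\lambda_*,1)$ and $\Theta_{ii'}\to0$. By \eqref{eq:theta}, this forces $k(t_{i+1}-t_i)\to\infty$. So $(b)$ and $(c)$ hold, and the maximizer is an interior point of $\Lambda_k$.

It remains to show that all $c_\nu$ vanish. We add the scale $\mu_0$ of the positive bubble to the parameters $\mu_i,t_i$. Dilations are isometries of $H_k$ that preserve $J$. They therefore extend $W$, $Y_\nu$, $\vp$ and $\Phi$ to a cone of parameters $(\mu_0,\mu_1,t_1,\ldots,\mu_m,t_m)$, whose slice $\mu_0=1$ corresponds to $\Lambda_k$. As $\Phi$ is constant along rays, our maximizer is a critical point of $\Phi$ with respect to all $2m+1$ variables.

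The operators
$$-\mu_0\partial_{\mu_0},\qquad k^{-1/2}\mu_i\partial_{\mu_i},\qquad k^{-1/2}\mu_i\partial_{t_i}$$
map $W$ to $S_0Z^0$, $S_iZ^0$ and $S_iZ^1$, respectively. Label them $\mathcal D_\nu$, so that $\mathcal D_\nu W=Y_\nu$. Each $\mathcal D_\nu Y_{\nu'}$ is either a fixed element of $H$ or an average of $k$ isometric copies of one. Hence $\|\mathcal D_\nu Y_{\nu'}\|\leq C$. Using \eqref{eq:aux} and differentiating $\langle\vp,Y_{\nu'}\rangle=0$, we obtain
$$0=\mathcal D_\nu\Phi=\sum_{\nu'}c_{\nu'}\big(\langle Y_{\nu'},Y_\nu\rangle-\langle\mathcal D_\nu Y_{\nu'},\vp\rangle\big).$$
The matrix of this system is invertible for large $k$, by Lemma \ref{lem:invertible} and $(a)$. So all $c_\nu$ vanish. By the principle of symmetric criticality, $W+\vp$ solves \eqref{problem}.
\end{proof}

\section{The number of nodal domains}\label{sec:nodal}

Let $u_k=W+\vp_k$ be as in Proposition \ref{prop:solutions}, and let $\cC$ be the unit circle in $\mathbb C\times\{0\}\times\{0\}$.

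\begin{lemma}\label{lem:cores}
For large $k$ we have $u_k(0)>0$ and $u_k(\xi_\alpha)<0$ for all $\alpha\in I$. Every nodal domain of $u_k$ contains one of these points. In particular, $u_k$ has exactly one positive nodal domain.
\end{lemma}

\begin{proof}
Since $\|\vp_k\|\to0$, we have
\begin{equation}\label{eq:cores}
u_k\to U\ \text{ in }\chn\smallsetminus\cC,\qquad\mu_i^{\frac{n-2}2}u_k(\xi_{ij}+\mu_i\,\cdot)\to-U\ \text{ in }\chn,
\end{equation}
locally in $L^r(X)$ for both $X$. By \eqref{eq:reg}, the convergence is locally uniform. This gives the signs.

Let $\mathcal O_k$ be the union of the nodal domains that contain neither $0$ nor any $\xi_\alpha$. Suppose that $\mathcal O_k\neq\emptyset$ along a subsequence. The set $\mathcal O_k$ has the symmetries of $u_k$, so $u_k\one_{\mathcal O_k}$ is a nonzero element of $H_k$. Let $\psi_k$ be its normalization in $H_k$.

The set $\chn\smallsetminus\cC$ is connected. So, by \eqref{eq:cores}, each of its compact subsets lies in the nodal domain of $0$ for large $k$. Similarly, for each fixed $L$, the set $B^+_{L\mu_i}(\xi_{i0})$ lies in the nodal domain of $\xi_{i0}$ for large $k$. Therefore $\psi_k^{(i)}\to0$ a.e. for $0\leq i\leq m$, and Lemma \ref{lem:compact} gives $|\psi_k^{(i)}|_*\to0$. From $J'(u_k)\psi_k=0$ and \eqref{eq:hardy} we get
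$$1=\sum_Xc_X\int_X|u_k|^{r-2}\psi_k^2\leq C\sum_X\int_X\big(|W|^{r-2}+|\vp_k|^{r-2}\big)\psi_k^2=o(1),$$
a contradiction.
\end{proof}

For $0<\kappa\leq1$, set
$$\Omega_{k,\kappa}:=\big\{x\in\chn:\dist(x,\cC)\leq\tfrac14,\ \ |x-\xi_\alpha|\geq\kappa/k\ \text{ for all }\alpha\in I\big\}.$$

\begin{lemma}\label{lem:uniform}
On $\Omega_{k,\kappa}$ we have $|u_k|+k^{-1}|\nabla u_k|\leq C_\kappa$, and $\vp_k\to0$ uniformly.
\end{lemma}

\begin{proof}
Let $x\in\Omega_{k,\kappa}$ and $B:=B^+_{\kappa/(2k)}(x)$. By \eqref{eq:sum}, $|W|+k^{-1}|\nabla W|\leq C_\kappa$ on $B$. The sets $R_jB$ are disjoint, so $\int_B|\nabla\vp_k|^2\leq\|\vp_k\|^2/k$. Poincar\'e's inequality and Lemma \ref{lem:tails}$(d)$ give
$$\fint_B\vp_k^2\leq C_\kappa(k^{n-3}+\delta^{-1})\|\vp_k\|^2\leq C_\kappa\delta^{-1}\|\vp_k\|^2=o(1).$$
Also $\int_{X\cap\overline B}|u_k|^r\leq C_\kappa k^{-D}+C\|\vp_k\|^r=o(1)$. So \eqref{eq:reg} yields $|u_k|+k^{-1}|\nabla u_k|\leq C_\kappa$ on $B^+_{\kappa/(4k)}(x)$. On this set $\vp_k$ has Lipschitz constant at most $C_\kappa k$ and mean square $o(1)$. Hence $\vp_k(x)=o(1)$, uniformly in $x$.
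\end{proof}

We now look at a ring at the scale $1/k$. Let $\cZ:=2\pi\mathbb Z\,e_2$ and
$$\Gamma(y):=|y|^{2-n}+\sum_{j\in\mathbb Z\smallsetminus\{0\}}\big(|y-2\pi je_2|^{2-n}-|2\pi j|^{2-n}\big).$$
The series converges for every $n\geq3$. The function $\Gamma$ is harmonic outside $\cZ$ and even in $y_n$. Pairing the terms $j$ and $-j$ and using convexity, we see that
\begin{equation}\label{eq:Gamma}
\Gamma(se_2)\geq|s|^{2-n}>0\qquad\text{for }0<|s|\leq\pi.
\end{equation}

\begin{lemma}\label{lem:blowup}
Fix $i\in\{1,\ldots,m\}$ and set $v_k(y):=(\eps k^{n-2})^{-1}u_k(\xi_{i0}+y/k)$. Then $v_k\to-\lambda_*\Gamma$ locally uniformly in $\chn\smallsetminus\cZ$.
\end{lemma}

\begin{proof}
Label the points of the $i$-th ring by $-k/2<j\leq k/2$. In the variable $y$ they converge to $2\pi je_2$, while the other rings go to infinity by Proposition \ref{prop:solutions}$(b)$. So Lemma \ref{lem:uniform} applies on compact subsets of $\chn\smallsetminus\cZ$.

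\smallskip
\underline{Case $n\geq4$.} Here $(\eps k^{n-2})^{-1}\to K:=\sum_{j\neq0}|2\pi j|^{2-n}$. The contribution of $U$ to $v_k$ tends to $\lambda_*K$, because $U(e_1)=\lambda_*$. That of the $i$-th ring tends to $-\lambda_*\sum_j|y-2\pi je_2|^{2-n}$ by dominated convergence. Any other ring contributes $O(\Theta(|t_i-t_{i'}|))=o(1)$ by \eqref{eq:sum}, and $\vp_k$ contributes $o(1)$ by Lemma \ref{lem:uniform}. The claim follows.

\smallskip
\underline{Case $n=3$.} Now $\eps k^{n-2}=\delta\to0$, so a finer argument is needed. Write $v_k=\widetilde W_k+\widetilde\vp_k$ for the rescalings of $W$ and $\vp_k$. We first identify the limit up to additive constants.

We have $\nabla\widetilde W_k\to-\lambda_*\nabla\Gamma$ locally uniformly outside $\cZ$. Indeed, $U$ contributes $O((k\delta)^{-1})$. The terms of the $i$-th ring converge and are dominated by $C(1+|j|)^{-2}$. Any other ring contributes at most $C\sum_{j\in\mathbb Z}(k|t_i-t_{i'}|+|j|)^{-2}=o(1)$.

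For fixed $L\geq1$ and large $k$, each point lies in at most $CL$ of the balls $B_{L/k}(\xi_{ij})$. By Proposition \ref{prop:solutions}$(a)$,
$$\int_{B_L^+(0)}|\nabla\widetilde\vp_k|^2=\frac k{\delta^2}\int_{B^+_{L/k}(\xi_{i0})}|\nabla\vp_k|^2\leq CL\frac{\|\vp_k\|^2}{\delta^2}\leq CL.$$
Pass to a subsequence. After subtracting constants, $\widetilde\vp_k$ converges weakly in $H^1_{loc}(\overline{\r^3_+})$ to some $w$ with $\int_{B_L^+(0)}|\nabla w|^2\leq CL$. Thus, for some constants $\beta_k$, the functions $v_k-\beta_k$ converge weakly to $-\lambda_*\Gamma+w$ in $H^1_{loc}$ outside $\cZ$.

By Lemma \ref{lem:uniform}, locally outside $\cZ$ we have $\Delta v_k=O(k^{-2}\delta^{-1})$, and the Neumann data of $v_k$ are $O(k^{-1}\delta^{-1})$ in the Lipschitz norm. Both tend to $0$. Hence the convergence holds in $C^1_{loc}$ outside $\cZ$, and the even extension of $w$ is harmonic there. It belongs to $H^1_{loc}(\r^3)$ and points have zero capacity, so it is harmonic in $\r^3$. Since $\fint_{B_L(0)}|\nabla w|^2\leq CL^{-2}$, it is constant. Absorbing this constant in $\beta_k$, we obtain
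\begin{equation}\label{eq:C1}
v_k-\beta_k\to-\lambda_*\Gamma\qquad\text{in }C^1_{loc}\big(\overline{\r^3_+}\smallsetminus\cZ\big).
\end{equation}

We show that $\beta_k\to0$ by means of the Pohozaev identity. Let $\Sigma_\rho(x):=\partial B_\rho(x)\cap\r^3_+$, with outer normal $\nu$, and
$$\mathcal P_{\rho,x}(v):=\int_{\Sigma_\rho(x)}\Big(\rho(\partial_\nu v)^2-\frac\rho2|\nabla v|^2+\frac12v\,\partial_\nu v\Big).$$
Multiply \eqref{problem} by $(x-\xi_{i0})\cdot\nabla u_k+\frac12u_k$ and integrate over $B^+_\rho(\xi_{i0})$. This gives
$$\mathcal P_{\rho,\xi_{i0}}(u_k)+\frac{a\rho}6\int_{\Sigma_\rho(\xi_{i0})}u_k^6+\frac{b\rho}4\int_{\partial\Sigma_\rho(\xi_{i0})}u_k^4=0.$$
Take $\rho=1/k$. The first term equals $k^{-1}\delta^2\mathcal P_{1,0}(v_k)$, and the other two are $O(k^{-2})$ by Lemma \ref{lem:uniform}. So $\mathcal P_{1,0}(v_k)=O(k^{-1}\delta^{-2})=o(1)$.

The same computation shows that $\mathcal P_{\rho,0}(\Gamma)$ does not depend on $\rho\in(0,2\pi)$. It is $O(\rho)$, because $\Gamma-|y|^{-1}$ is smooth near $0$ and vanishes at $0$. Hence it is zero. By \eqref{eq:C1},
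$$o(1)=\mathcal P_{1,0}(v_k)=\mathcal P_{1,0}(v_k-\beta_k)+\frac{\beta_k}2\int_{\Sigma_1(0)}\partial_\nu v_k=o(1)+\beta_k\big(\pi\lambda_*+o(1)\big).$$
Thus $\beta_k\to0$. The limit does not depend on the subsequence, so the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main}$(ii)$ and \ref{thm:cap}]
We first show that $u_k<0$ on each circle $\cC_i$. Choose $\kappa\in(0,1)$ such that $\Gamma(y)>0$ for $0<|y|\leq\kappa$. By Lemma \ref{lem:blowup}, $u_k<0$ on $\partial B_{\kappa/k}(\xi_{i0})\cap\chn$ for large $k$. The only positive nodal domain contains $0$, so it does not meet this ball. The strong maximum principle and Hopf's lemma then give $u_k<0$ on $\overline{B^+_{\kappa/k}(\xi_{i0})}$.

Consider the arc of $\cC_i$ from $\xi_{i0}$ to the midpoint between $\xi_{i0}$ and $\xi_{i1}$. In the variable $y$, it converges to the segment $\{se_2:0\leq s\leq\pi\}$. By \eqref{eq:Gamma} and Lemma \ref{lem:blowup}, $u_k<0$ on the part of this arc outside the ball. By symmetry, $u_k<0$ on all of $\cC_i$. So each ring lies in a single nodal domain.

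Next we separate the rings when $m\geq2$. Let $h_k:=\frac13\min_i(t_{i+1}-t_i)$. By Proposition \ref{prop:solutions}$(b)$ and \eqref{eq:theta}, we have $h_k\to0$, $kh_k\to\infty$ and $\Theta(h_k)\to0$. The tubes $\{x\in\chn:\dist(x,\cC_i)<h_k\}$ are disjoint. If $x\in\chn$ and $\dist(x,\cC_i)=h_k$, then $x\in\Omega_{k,1}$, and $x$ is at distance at least $h_k$ from every ring. By \eqref{eq:sum} and Lemma \ref{lem:uniform},
$$u_k(x)\geq U(x)-C\Theta(h_k)-o(1)=\lambda_*-o(1)>0.$$
So the nodal domain that contains $\cC_i$ lies inside the $i$-th tube.

Together with Lemma \ref{lem:cores}, this shows that $u_k$ has exactly one positive and exactly $m=\ell-1$ negative nodal domains. Proposition \ref{prop:solutions}$(c)$ gives its energy, and Theorem \ref{thm:main}$(ii)$ is proved. Since $J(U)>0$, the energies $J(u_k)$ are strictly increasing for large $k$. Hence these solutions are pairwise inequivalent, which proves Theorem \ref{thm:cap}.
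\end{proof}

\section{Least energy equivariant solutions}\label{sec:equivariant}

Let $a$, $G$ and $\phi$ be as in Theorem \ref{thm:equivariant}. Let $\mu_b^\phi$ be the infimum of $J$ over the $\phi$-equivariant functions $u\neq0$ with $J'(u)u=0$. Let $\mu^\phi_\infty$ be the corresponding infimum for
$$J_\infty(u):=\frac12\int_{\rn}|\nabla u|^2-\frac ap\int_{\rn}|u|^p,\qquad u\in D^{1,2}(\rn).$$
We use two known facts. First, $\mu_\infty^\phi$ is attained by a solution $\omega$ of the Yamabe equation in $\rn$ \cite[Corollary 3.4]{c}. Second, for any $b\in\r$, if $\mu_b^\phi<\mu_\infty^\phi$, then $\mu_b^\phi$ is attained by a solution of \eqref{problem} \cite[Lemma 3.1 and Theorem 3.3]{cpp}. In \cite{cpp} this strict inequality is checked, under a lower bound on $b$, by cutting $\omega$ in half. We cut off only a distant tail instead.

\begin{proof}[Proof of Theorem \ref{thm:equivariant}]
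Let $\omega_R$ be the restriction of $\omega(\cdot-Re_n)$ to $\hn$. It is $\phi$-equivariant. Set $\eta_R:=\int_{\{x_n<-R\}}|\nabla\omega|^2$. Then $\eta_R\to0$ as $R\to\infty$, and $\eta_R>0$ by unique continuation. The Sobolev and trace inequalities in $\{x_n<-R\}$ give
$$\int_{\{x_n<-R\}}|\omega|^p\leq C\eta_R^{p/2},\qquad\int_{\{x_n=-R\}}|\omega|^q\leq C\eta_R^{q/2}.$$
Hence there are $s_R\to1$ with $J'(s_R\omega_R)\omega_R=0$. Since $J_\infty(s\omega)\leq\mu_\infty^\phi$ for all $s>0$, and $p,q>2$,
$$\mu_b^\phi\leq J(s_R\omega_R)\leq J_\infty(s_R\omega)-\frac{s_R^2}2\eta_R+C\big(\eta_R^{p/2}+\eta_R^{q/2}\big)<\mu_\infty^\phi$$
for large $R$. The theorem follows.
\end{proof}

\end{document}
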